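# A short proof that SDDM systems can be solved entrywise in nearly linear time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Farfan, Ghadiri and Yang showed that every entry of the solution of an SDDM system with a nonnegative right-hand side can be approximated multiplicatively in $m\,2^{O(\sqrt{\log n})}$ bit operations, up to logarithmic factors. We give a short proof whose only imported result is the standard normwise SDDM solver. The proof also removes the factor $2^{O(\sqrt{\log n})}$, which answers their open question, and it removes their restriction on the accuracy.

## 1. Introduction

A matrix is *SDDM* if it is symmetric, invertible and diagonally dominant, with positive diagonal entries and nonpositive off-diagonal entries. Throughout, $L$ is an $n\times n$ SDDM matrix with $m\ge n$ nonzero entries, all integers in $[-U,U]$. The vector $b$ has integer entries in $[0,U]$, and $x=L^{-1}b$. As in earlier work, $U\ge2$ and $\epsilon,\delta\in(0,1)$. The notation $\widetilde O$ hides factors polynomial in $\log n$ and $\log\log(U/\epsilon\delta)$. Inequalities between vectors or matrices are entrywise.

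The task is to compute, with probability at least $1-\delta$, a vector $\tilde x$ with
$$e^{-\epsilon}x\le\tilde x\le e^{\epsilon}x .$$
Entries of $x$ can be exponentially small in $n$, so one normwise solve to polynomial accuracy is not enough.

**Previous results.** Ghadiri, Nguyen and Yang [GNY25] solved the problem in $\widetilde O(m\sqrt n\log^2(U/\epsilon\delta))$ bit operations. Farfan, Ghadiri and Yang [FGY25, Theorem 1.1] improved this to
$$\widetilde O\big(m\,2^{O(\sqrt{\log n})}\log U\,\log^2(U/\epsilon\delta)\big)\qquad\text{for }\epsilon>(nU)^{-2^{\sqrt{\log n}}}, \tag{$*$}$$
with output in $O(\log(nU/\epsilon))$-bit floating point. They asked whether nearly linear time is possible. We know of no later improvement or simplification.

We prove the following.

**Theorem.** *For all $\epsilon,\delta\in(0,1)$, a randomized algorithm computes a vector $\tilde x$ of $O(\log(nU/\epsilon))$-bit floating-point numbers such that $e^{-\epsilon}x\le\tilde x\le x$ with probability at least $1-\delta$. It uses*
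$$\widetilde O\big(m\log^2(U/\epsilon)\log(2/\delta)\big)$$
*bit operations.*

This contains $(*)$ in full. In the range of $\epsilon$ allowed there,
$$\log(U/\epsilon)\le\log U+2^{\sqrt{\log n}}\log(nU)\le 2^{O(\sqrt{\log n})}\log U,$$
and the other two factors satisfy $\log(U/\epsilon)\log(2/\delta)\le\log^2(U/\epsilon\delta)$.

**What is simpler.** We keep the plan of the earlier papers. Entries are found from large to small, as in the threshold decay method of [GNY25]. Precomputed clusters predict which entries come next, as in [FGY25]. We replace the arguments for both parts.

1. *The clusters.* In [FGY25], a sampled source must be the only one in a large ball. This leads to inner and outer balls, a search over radii and sampling rates, a volume-growth argument, and an analysis of the connected components of level sets. It is also the origin of the factor $2^{O(\sqrt{\log n})}$. We make every vertex a source, with a random weight, and ask only that one source outweigh the others. In any graph this has probability at least $1/2$, and three linear solves tell each vertex which source it is. None of the machinery above is needed.

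2. *The main loop.* The proof in [FGY25] imports the correctness of threshold decay and several other lemmas from [GNY25]. It adds Schur-complement estimates and a data structure for floating-point norms. We use fixed thresholds and always round down. The error analysis becomes a single induction, and all arithmetic outside the solver is exact.

**Other credit.** The random weights are a multiplicative version of the geometric radii of Linial and Saks [LS93] and the random shifts of Miller, Peng and Xu [MPX13]. We analyze them with the injection from Ta-Shma's proof of the isolation lemma [T15]. Detecting a single item from three moments is a standard streaming technique; see [G07]. Lemma 2 is a classical inequality, which appears in [FGY25] as the triangle inequality for their probability distance.

## 2. Preliminaries

Fix the parameters
$$B=\text{the least power of two that is at least }100n^2U/\epsilon,\qquad K=\lceil\log_2 4n\rceil .$$

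### The normwise solver

We import one result, which [FGY25] also uses.

**Fact** (Spielman and Teng [ST14], in the bit-complexity form of [GNY25, Corollary 3.2])**.** *Let $M$ be SDDM, and let $M$ and $r$ have integer entries in $[-W,W]$. For $\gamma,\beta\in(0,1)$, one can compute in $\widetilde O(\operatorname{nnz}(M)\log^2(W/\gamma\beta))$ bit operations a fixed-point vector $y$ such that $\|y-M^{-1}r\|_2\le\gamma\|r\|_2$ with probability at least $1-\beta$.*

For $M$ of dimension at most $n$, take $\gamma=1/(2nW)$ and round each entry of $y-\frac12$ down. The result is an integer vector $\operatorname{Solve}(M,r)$ with
$$M^{-1}r-2\le\operatorname{Solve}(M,r)\le M^{-1}r .$$
A run of our algorithm makes $O(n)$ calls. We choose $\beta=\Theta(1/n)$ so that all of them succeed with probability at least $15/16$. Each call then costs $\widetilde O(\operatorname{nnz}(M)\log^2W)$. We assume that all calls succeed until the last paragraph of the proof.

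### Elementary inequalities

Let $G=L^{-1}$. Write $L=D-A$, where $D$ is the diagonal part of $L$. Then $A\ge0$, and the row sums of $A$ are at most $U$. We call indices *vertices*, and call $u,v$ *neighbors* if $A_{uv}>0$. Since $L$ is positive definite, so is each principal submatrix $L_{SS}$, which is therefore SDDM. We write $L_{SS}^{-1}$ for its inverse.

**Lemma 1.** *All entries of $L_{SS}^{-1}$ lie in $[0,n]$.*

*Proof.* Let $M=L_{SS}$ and $f=M^{-1}e_v$. Split $f=f_+-f_-$ into positive and negative parts. These have disjoint supports, so $f_-^\top Mf_+\le0$. Hence $0\le f_-^\top e_v=f_-^\top Mf\le-f_-^\top Mf_-$, which forces $f_-=0$.

Let $\sigma_i$ be the row sums of $M$, which are nonnegative integers. With indices ranging over $S$,
$$f_v=f^\top Mf=\sum_{i<j}A_{ij}(f_i-f_j)^2+\sum_i\sigma_if_i^2 .$$
From any $u\in S$, a simple path in $S$ leads to some $i$ with $\sigma_i\ge1$. Otherwise the indicator of the component of $u$ would be in the kernel of $M$. Now $f_u$ is the sum of $f_i$ and the at most $n-1$ differences along this path, so Cauchy–Schwarz gives $f_u^2\le nf_v$. Taking $u=v$ gives $f_v\le n$, and then $f_u\le n$ for all $u$. ∎

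Let $\bar S=[n]\setminus S$. The rows of $Lx=b$ give
$$x_S=L_{SS}^{-1}\,(b_S+A_{S\bar S}\,x_{\bar S}), \tag{1}$$
$$b_u+(Ax)_u=D_{uu}x_u\le Ux_u. \tag{2}$$
These relations and the next lemma hold for every $b\ge0$. In particular, they hold when $x$ is a column of $G$. In that case (1) and (2) give
$$L_{SS}^{-1}\le G_{SS},\qquad G_{uu}\ge1/U. \tag{3}$$

**Lemma 2.** *For all $u,v$ we have $x_u\ge G_{uv}x_v/n$.*

*Proof.* For $u=v$, use Lemma 1. Otherwise take $S=[n]\setminus\{v\}$ and $h=(L_{SS}^{-1}A_{Sv})_u\ge0$. Then (1) gives $x_u\ge hx_v$. Applied with $b=e_v$, it gives $G_{uv}=hG_{vv}\le hn$. ∎

## 3. Clusters

Call $u,v$ *close* if $G_{uv}\ge B^{-4}$. We allow $u=v$.

**Lemma 3.** *In $\widetilde O(m\log^2B)$ bit operations one can compute a family of vertex sets, called clusters, of total size $O(nK)$, such that:*

*(a) with probability at least $15/16$, every close pair lies in a common cluster;*

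*(b) if $u,v$ lie in a common cluster, then $x_v\ge B^{-25K}x_u$.*

*Proof.* We collect the clusters from $5K$ independent repetitions of the following trial.

> **Trial.**
> 1. Draw independent $s_1,\dots,s_n$ with $\Pr[s_i=k]=2^{-k}$ for $k\ge1$. If some $s_i>K$, discard the trial. Put $w_i=B^{12s_i}$.
> 2. For $j=0,1,2$, compute $z^{(j)}=\operatorname{Solve}\big(L,(i^jw_i)_{i\in[n]}\big)$.
> 3. For each $c\in[n]$, the cluster $C_c$ consists of the vertices $u$ with
> $$q_u(c):=z^{(0)}_u-4\big(z^{(2)}_u-2c\,z^{(1)}_u+c^2z^{(0)}_u\big)>0 .$$

*What the test detects.* Let $Z_u=\sum_iG_{ui}w_i$. By (3), $Z_u\ge B/U\ge100n^2$. Let $\pi_u(i)=G_{ui}w_i/Z_u$ be the share of source $i$ at $u$, and put
$$V_u(c)=\sum_i\pi_u(i)(i-c)^2\ \ge\ 1-\pi_u(c).$$
With exact solves, $q_u(c)$ would equal $Z_u(1-4V_u(c))$. The actual value differs from this by at most $2+8(1+c)^2\le34n^2<Z_u/2$. Therefore
$$V_u(c)\le\tfrac18\ \Longrightarrow\ u\in C_c\ \Longrightarrow\ V_u(c)<\tfrac38\ \Longrightarrow\ \pi_u(c)>\tfrac12. \tag{4}$$

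*Size and cost.* By (4), each vertex $u$ joins at most one cluster per trial. Since $q_u$ is a concave parabola, we need only test the $c\in[n]$ nearest to its apex $z^{(1)}_u/z^{(0)}_u$. There are at most $15K$ solver calls, and all integers have $O(K\log B)$ bits. This gives the stated size and cost.

*Proof of (b).* If $u\in C_c$, then $G_{uc}w_c>Z_u/2\ge1$ by (4), so $G_{uc}\ge B^{-12K}$. For $u,v\in C_c$, two applications of Lemma 2 and the symmetry of $G$ give
$$x_v\ge G_{vc}G_{cu}\,x_u/n^2\ge B^{-25K}x_u .$$

*Proof of (a).* Fix a close pair $u,v$. Say that $c$ *dominates* if
$$G_{uc}w_c\ge B^{12}G_{ui}w_i\qquad\text{for all }i\ne c .$$
Given any outcome $s\in\{1,2,\dots\}^n$, let $c$ be the first index that maximizes $G_{uc}B^{12s_c}$, and increase $s_c$ by one. In the new outcome $c$ dominates. This map is injective, because $c$ can be recovered as the unique maximizer. It also halves the probability of each outcome, so its image has probability $1/2$.

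A trial is discarded with probability at most $n2^{-K}\le1/4$. So with probability at least $1/4$, the trial is kept and some $c$ dominates. Suppose this happens.

Lemma 2, applied to column $i$ of $G$, shows that $G_{ui}$ and $G_{vi}$ are within a factor $nB^4\le B^5$ of each other. Hence $G_{vc}w_c\ge B^2G_{vi}w_i$ for all $i\ne c$. Thus $\pi_u(i)$ and $\pi_v(i)$ are at most $B^{-2}$ for all $i\ne c$, and
$$V_u(c),\,V_v(c)\le n^3/B^2\le\tfrac18 .$$
By (4), both $u$ and $v$ lie in $C_c$.

All trials miss the pair with probability at most $(3/4)^{5K}\le4^{-K}\le1/(16n^2)$. A union bound over the pairs proves (a). ∎

## 4. The algorithm

We maintain a set $F$ of *frozen* vertices, whose values are final. Call $u$ *reached* if $b_u>0$ or $u$ has a neighbor in $F$.

> **Algorithm.** Compute the clusters of Lemma 3. Set $F=\emptyset$ and $\tilde x=0$. For $t=0,1,\dots,n$:
> 1. Let $H$ be the set of vertices outside $F$ that lie in a cluster containing a reached vertex. If $H$ is empty, go to the next round.
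> 2. Let $r=B^{t+1}(b+A\tilde x)_H$ and $z=\operatorname{Solve}(L_{HH},r)$.
> 3. For each $v\in H$ with $z_v\ge B$, set $\tilde x_v=z_vB^{-t-1}$ and add $v$ to $F$.
>
> Return $\tilde x$.

Values frozen before round $t$ are multiples of $B^{-t}$, so $r$ is an integer vector. For the analysis, assume that the event in Lemma 3(a) holds. Put $\lambda_t=1-3t/B$, and note that $\lambda_t\ge0.9$ for $t\le n+1$.

**Lemma 4.** *At the start of round $t$, and at termination with $t=n+1$,*
$$\lambda_tx_v\le\tilde x_v\le x_v\quad(v\in F),\qquad\qquad x_v\le2B^{1-t}\quad(v\notin F).$$

*Proof.* For $t=0$, Lemma 1 gives $x_v\le n^2U\le B$. Assume the claim for some $t\le n$. Write $\theta=B^{-t}$, $S=[n]\setminus F$ and $T=S\setminus H$.

*The omitted entries are tiny.* By (1), $x_S=L_{SS}^{-1}g$, where $g=b_S+A_{SF}x_F$. The vector $g$ is supported on reached vertices. By (2) and the induction hypothesis, $g\le Ux_S\le2UB\theta$. A vertex $v\in T$ shares no cluster with a reached vertex, so it is close to none of them. Hence, by (3),
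$$x_v\le\sum_{u\in S}G_{vu}g_u\le n\cdot B^{-4}\cdot2UB\theta\le\theta/B^2\qquad(v\in T). \tag{5}$$

*The solve on $H$ is accurate.* Applying (1) to $H$ gives
$$x_H=L_{HH}^{-1}g_H+L_{HH}^{-1}A_{HT}x_T .$$
By Lemma 1 and (5), the last term lies between $0$ and $n^2U\theta/B^2\le\theta/B$. By the induction hypothesis, $\lambda_tg_H\le(b+A\tilde x)_H\le g_H$. Multiply these inequalities by $L_{HH}^{-1}\ge0$ and use the guarantee of Solve. For $y=z\theta/B$, we obtain
$$\lambda_tx_H-3\theta/B\ \le\ y\ \le\ x_H. \tag{6}$$

*The claim is preserved.* Vertices frozen earlier still satisfy it, because $\lambda_{t+1}\le\lambda_t$. The others fall into three cases.

- If $v\in H$ and $y_v\ge\theta$, then $v$ is frozen with $\tilde x_v=y_v$. By (6), $x_v\ge y_v\ge\theta$, and so $y_v\ge\lambda_tx_v-3x_v/B=\lambda_{t+1}x_v$.
- If $v\in H$ and $y_v<\theta$, then (6) gives $x_v\le(\theta+3\theta/B)/\lambda_t\le2\theta$.
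- If $v\in T$, then (5) gives $x_v\le2\theta$. ∎

### Proof of the Theorem

**Accuracy.** At termination, every frozen entry satisfies $\lambda_{n+1}x_v\le\tilde x_v\le x_v$, and $\lambda_{n+1}\ge1-\epsilon/2\ge e^{-\epsilon}$.

Every unfrozen entry satisfies $x_v\le2B^{-n}<U^{-n}$. On the other hand, if $x_v>0$, then a path with at most $n$ vertices joins $v$ to the support of $b$. Applying (2) along this path gives $x_v\ge U^{-n}$. So every unfrozen entry has $x_v=0=\tilde x_v$.

**Each vertex lies in $H$ for $O(\log n)$ rounds.** Suppose $v\in H$ in round $t$, and let $u$ be a reached vertex that shares a cluster with $v$. Either $b_u\ge1$, or $u$ has a frozen neighbor $i$, for which $x_i\ge\tilde x_i\ge B^{-t}$. In both cases (2) gives $x_u\ge B^{-t}/U$. By Lemma 3(b),
$$x_v\ge B^{-t-1-25K}.$$
If $v$ is still unfrozen at the start of round $t'$, then $x_v<B^{2-t'}$ by Lemma 4. Hence $t'<t+25K+3$.

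**All numbers are short.** By (2) and Lemma 4, $0\le r\le B^{t+1}Ux_H\le2UB^2$. The terms summed to form $r$ are nonnegative integers, so they obey the same bound. Likewise, $-2\le z\le B^{t+1}x_H\le2B^2$. We store each frozen value as the mantissa $z_v$ and the binary exponent $-(t+1)\log_2B$. This takes $O(\log B)=O(\log(nU/\epsilon))$ bits.

**Running time.** We keep $H$ as a list and update it between rounds. When a vertex is frozen, we remove it from $H$ and mark its neighbors as reached. When a cluster first contains a reached vertex, we add to $H$ its members outside $F\cup H$. These updates scan each row and each cluster once, so they cost $\widetilde O(m)$ in total.

Steps 2 and 3 cost $\widetilde O(\log^2B)$ bit operations per nonzero entry in the rows of $L$ indexed by $H$. Each row takes part in $O(\log n)$ rounds. Including Lemma 3, one run therefore costs
$$\widetilde O(m\log^2B)=\widetilde O\big(m\log^2(U/\epsilon)\big).$$

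**Success probability.** With probability at least $7/8$, all solver calls succeed and the event in Lemma 3(a) holds. If a run exceeds the above bounds on time or number length, we stop it and let it return $0$. Make $k=2\lceil\log_2(2/\delta)\rceil+1$ independent runs and return their entrywise median. The median is correct whenever more than half of the runs are correct. This fails with probability at most $2^k8^{-k/2}\le\delta$. ∎

## References

- **[FGY25]** A. Farfan, M. Ghadiri and J. Yang. Entrywise approximate solutions for SDDM systems in almost-linear time. arXiv:2511.16570, 2025.
- **[G07]** S. Ganguly. Counting distinct items over update streams. *Theoretical Computer Science* 378, 2007.
- **[GNY25]** M. Ghadiri, H.-A. Nguyen and J. Yang. Entrywise approximation for matrix inversion and linear systems. arXiv:2504.19054, 2025.
- **[LS93]** N. Linial and M. Saks. Low diameter graph decompositions. *Combinatorica* 13, 1993.
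- **[MPX13]** G. L. Miller, R. Peng and S. C. Xu. Parallel graph decompositions using random shifts. *SPAA*, 2013.
- **[ST14]** D. A. Spielman and S.-H. Teng. Nearly linear time algorithms for preconditioning and solving symmetric, diagonally dominant linear systems. *SIAM Journal on Matrix Analysis and Applications* 35, 2014. arXiv:cs/0607105.
- **[T15]** N. Ta-Shma. A simple proof of the Isolation Lemma. ECCC TR15-080, 2015.
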